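\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title{Chebyshev constants for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that long segments in $\R^d$ cross at most $\lambda+o(1)$ members of a
family $\HH$ of hyperplanes per unit length. We show that
\[
\inf_{x\in\R^d}\ \sum_{H\in\HH}\frac1{\dist(x,H)^2}\leq\pi^2\lambda^2 .
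\]
No periodicity is assumed, and the constant is best possible in every
dimension. The periodic families that attain it are exactly the mirror systems
of the affine Weyl groups.
\end{abstract}

\maketitle

\section{Introduction and results}

The Chebyshev, or polarisation, problem of potential theory goes back to Fekete
and to P\'olya and Szeg\H o. It asks how a given amount of charge should be
placed so that the minimum of its potential is as large as possible. Ambrus,
Ball and Erd\'elyi \cite{ABE} solved it for the inverse square potential on the
circle. When the circle is unrolled, their theorem says that for a periodic set
$S\subset\R$ of density $\lambda$, the sum $\sum_{s\in S}|x-s|^{-2}$ is at most
$\pi^2\lambda^2$ somewhere. We solve the corresponding problem for hyperplanes
in Euclidean space of any dimension, among all configurations.

\begin{defi}
An {\em arrangement} $\HH$ is a non-empty countable family of affine
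hyperplanes in $\R^d$, with repetitions allowed. Let $N(x,y)$ be the number of
its members that strictly separate $x$ from $y$. The {\em crossing rate} of
$\HH$ is
\[
\lambda(\HH)=\limsup_{L\to\infty}\ \sup_{|x-y|=L}\frac{N(x,y)}{L}\,.
\]
Its potential and its Chebyshev constant are
\[
U(x)=\sum_{H\in\HH}\frac1{\dist(x,H)^2}\,,\qquad M(\HH)=\inf_{x\in\R^d}U(x).
\]
\end{defi}

We always assume that $\lambda=\lambda(\HH)$ is finite. A hyperplane within
distance $r$ of $x$ separates one of the $d$ pairs $x\pm Le_i$ as soon as
$L>r\sqrt d$. Hence there is a constant $B$ such that
\begin{equation}\label{count}
\#\{H\in\HH:\dist(x,H)\leq r\}\leq B(1+r)\qquad(x\in\R^d,\ r>0),
\end{equation}
and $U$ is finite off the hyperplanes. We write $H$ as the zero set of
$\ell_H(x)=\ip{u_H}{x}-p_H$, where $|u_H|=1$. The scalar product is extended
bilinearly to $\C^d$.

The basic examples are unions of finitely many grids
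$\{x:\ip{a_j}{x}-t_j\in\Z\}$, $j=1,\dots,n$, where $a_j\neq0$. For these, put
\begin{equation}\label{grid}
\theta_j(x)=\pi(\ip{a_j}{x}-t_j),\qquad P=\prod_{j=1}^n\sin\theta_j,\qquad
h(\xi)=\pi\sum_{j=1}^n|\ip{a_j}{\xi}| .
\end{equation}
Since $\pi N(x,x+\xi)=h(\xi)+O(n)$, we have $\lambda=\max_\pm|\sum\pm a_j|$,
and $\pi\lambda$ is the largest value of $|\nabla h|$. By the partial fraction
expansion of the cotangent, the {\em field} $G=-\nabla P/P$ is
\begin{equation}\label{field}
G(x)=-\pi\sum_{j=1}^na_j\cot\theta_j(x)
=-\lim_{R\to\infty}\sum_{\dist(x,H)\leq R}\frac{u_H}{\ell_H(x)}\,,
\end{equation}
and
\begin{equation}\label{laplace}
U=\operatorname{div}G=\pi^2\sum_{j=1}^n\frac{|a_j|^2}{\sin^2\theta_j}\,,\qquad
\frac{\Delta P}{P}=\ip GG-U .
\end{equation}
If $\xi\in\R^d$ is orthogonal to none of the $a_j$, then, uniformly in
$x\in\R^d$,
\begin{equation}\label{infinity}
G(x+i\tau\xi)\to\pm i\nabla h(\xi),\qquad U(x+i\tau\xi)\to0
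\qquad(\tau\to\pm\infty).
\end{equation}

An arrangement is {\em periodic} if it is invariant under translation by a
lattice $\Gamma$ of rank $d$. By \eqref{count}, it is then a finite union of
grids whose vectors $a_j$ lie in the dual lattice. It is a {\em mirror system}
if its members are distinct and it is invariant under the reflection in each of
them. The periodic mirror systems are classically known to be the systems of
reflecting hyperplanes of affine Weyl groups, which may be reducible and may
act trivially on an orthogonal factor of $\R^d$; see \cite{Bou}. Their
Chebyshev constants are easy to find. The reason is the familiar fact that
Weyl's denominator is an eigenfunction of the Laplacian, cf.\ \cite{OP}. We
include an argument that will be reversed in Section~\ref{extremal}.

\begin{prop}\label{mirror}
If $\HH$ is a periodic mirror system, then $M(\HH)=\pi^2\lambda^2$.
\end{prop}

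\begin{proof}
Near a point that lies on just one member $H$, write $G=G'-u_H/\ell_H$ with
$G'$ analytic. By \eqref{field} and the symmetry in $H$, the function
$\ip{u_H}{G'}$ vanishes on $H$. Therefore $\ip GG-U$ has no pole there.

Choose $\xi\in\Gamma$, orthogonal to none of the $a_j$, with
$|\nabla h(\xi)|=\pi\lambda$. For almost every $x$, the line $x+\R\xi$ meets no
intersection of two members. Then $(\ip GG-U)(x+\zeta\xi)$ is an entire
periodic function of $\zeta$. By \eqref{infinity} it tends to
$-\pi^2\lambda^2$ as $\Im\zeta\to\pm\infty$, so it is constant. Thus
\begin{equation}\label{key}
U=\pi^2\lambda^2+\ip GG ,
\end{equation}
and $G$ vanishes where $|P|$ is maximal.
\end{proof}

Sharp results of this kind have so far concerned the circle and the sphere. It
was conjectured in \cite{ABE} that equally spaced points on the circle are
optimal for every convex kernel. Hardin, Kendall and Saff \cite{HKS} proved
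this, and Farkas, Nagy and R\'ev\'esz \cite{FNR} extended it to sums of
different kernels. The theorem of \cite{ABE} is also the planar case of the
strong polarisation conjecture of Ball and Frenkel: for unit vectors
$u_1,\dots,u_n$ there is a unit vector $x$ with
\begin{equation}\label{strong}
\sum_{j=1}^n\frac1{\ip{u_j}{x}^2}\leq n^2 .
\end{equation}
Mart\'inez and Ortega-Moreno recently proved \eqref{strong} in \cite{MO1}, and
showed in \cite{MO2} that its extremal cases are the finite reflection systems.
See also \cite{A,GOP,OG}.

A great circle in general position crosses $n$ great spheres at the rate
$\lambda=n/\pi$, so the right side of \eqref{strong} is again $\pi^2\lambda^2$.
This suggests that the mirror systems are optimal in flat space too. Further
evidence comes from the group of type $\tilde A_{n-1}$. If the directions and
the densities of its mirrors are kept fixed, then it is optimal for all convex
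kernels at once.

\begin{prop}\label{typeA}
Let $n\geq2$ and $q\geq1$ be integers. For $1\leq i<j\leq n$, let
$S_{ij}\subset\R$ be a $q$-periodic multiset with $q$ points in a period. There
is a point $x\in\R^n$ such that, for every convex non-increasing
$f:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{convex}
\sum_{i<j}\ \sum_{s\in S_{ij}}f(|x_i-x_j-s|)\leq
n\sum_{k\geq1,\ n\nmid k}f(k/n).
\end{equation}
If every $S_{ij}$ equals $\Z$, then the reverse inequality holds for all $x$,
with $f(0)=f(0+)$.
\end{prop}

\begin{proof}
We use the maximisation idea of Bang's lemma \cite{Ba}. Let $g_{ij}$ be a
continuous $q$-periodic function with $g_{ij}''=2\sum_{s\in S_{ij}}\delta_s-2$,
and let $x$ maximise $\Psi(x)=\sum_{i<j}g_{ij}(x_i-x_j)$. The derivatives
$g_{ij}'$ only jump upwards, so $x_i-x_j\notin S_{ij}$ for all $i<j$, and
$\nabla\Psi(x)=0$. Put $S_{ji}=-S_{ij}$, and let $D_{ij}$ consist of the
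positive numbers $s-(x_i-x_j)$ with $s\in S_{ij}$. By Taylor's formula, for
every $v\in\R^n$,
\[
0\geq\Psi(x+v)-\Psi(x)=2\sum_{i\neq j}\sum_{\delta\in D_{ij}}
(v_i-v_j-\delta)_+-\sum_{i<j}(v_i-v_j)^2 .
\]
Fix $i$, and list the elements of all the $D_{ij}$, $j\neq i$, as
$\delta_1\leq\delta_2\leq\cdots$. Suppose that $m_j$ of the first $m$ come from
$D_{ij}$. Take $v=(me_i-\sum_jm_je_j)/n$, and keep only these $m$ terms in the
first sum. We get
\[
\delta_1+\dots+\delta_m\geq\frac{m^2+\sum_jm_j^2}{2n}\geq
\frac{k_1+\dots+k_m}{n}\,,
\]
where $k_r=r+\lfloor(r-1)/(n-1)\rfloor$ is the $r$th positive integer not
divisible by $n$. The second inequality holds because $\sum m_j^2$ is smallest
when the $m_j$ differ by at most 1, in which case there is equality. Convexity
and summation by parts now give
\[
\sum_{r\leq m}\bigl(f(\delta_r)-f(k_r/n)\bigr)\leq
\sum_{r\leq m}f'_+(\delta_r)(\delta_r-k_r/n)\leq0 .
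\]
Letting $m\to\infty$ and summing over $i$ proves \eqref{convex}.

If all $S_{ij}=\Z$, arrange the points of the sets $x_i+\Z$ in a non-decreasing
sequence $(y_k)$, so that $y_{k+n}=y_k+1$. The left side of \eqref{convex} is
the sum of $\sum_{i=1}^nf(y_{i+k}-y_i)$ over $k\geq1$, $n\nmid k$. As in the
argument of Fejes T\'oth used in \cite{ABE}, Jensen's inequality bounds each of
these sums from below by $nf(k/n)$.
\end{proof}

The case $n=2$ of Proposition~\ref{typeA} is the inequality of \cite{HKS}. Our
main result shows that, for the inverse square kernel, all restrictions on the
competing arrangements can be dropped.

\begin{theorem}
Every arrangement $\HH$ in $\R^d$ with crossing rate $\lambda$ satisfies
\begin{equation}\label{main}
\inf_{x\in\R^d}\ \sum_{H\in\HH}\frac1{\dist(x,H)^2}\leq\pi^2\lambda^2 .
\end{equation}
For periodic $\HH$, equality holds if and only if $\HH$ is a mirror system.
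\end{theorem}

In particular, for any non-zero $a_1,\dots,a_n\in\R^d$ and any phases $t_j$,
\begin{equation}\label{trig}
\inf_{x\in\R^d}\ \sum_{j=1}^n\frac{|a_j|^2}{\sin^2(\ip{a_j}{x}-t_j)}\leq
\max_\pm\Bigl|\sum_{j=1}^n\pm a_j\Bigr|^2 .
\end{equation}
For $d=1$ and $a_1=\dots=a_n$, this is the inequality of \cite{ABE}. Equality
holds in \eqref{trig} when the phases are zero and the $a_j$ are the positive
roots of any reduced crystallographic root system. The triangular grid and the
mirrors of $\tilde E_8$ are thus among the solutions of a single extremal
problem. They are not local limits of extremal cases of \eqref{strong}: in a
fixed dimension, a finite reflection group can have many mirrors only through
its dihedral factors.

From \cite{MO1,MO2} we borrow two ideas. One is to average the potential over
the zeroes of the field, with the reciprocal Jacobians as weights. The other is
to recognise the extremal cases by showing that $P$ is an eigenfunction. The
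identities behind those papers, which go back in part to Aomoto and Forrester
\cite{AF}, are algebraic and concern finitely many cells. A general arrangement
has infinitely many directions and no compact quotient, so we proceed
analytically. We show that in suitable large windows the field has a
multivariate Cauchy distribution. On the line this phenomenon originates with
Boole \cite{Bo}, and the contour shift that we use for it is the one employed
there by Aizenman and Warzel \cite{AW}. The main new step is
Lemma~\ref{single}, which bounds the contribution of one hyperplane to the
potential by the distribution of the field on parallel hyperplanes.

We do not determine the non-periodic cases of equality. Adding finitely many
hyperplanes to a periodic mirror system changes neither side of \eqref{main},
so the natural expectation is the following.

\begin{conj}
If $M(\HH)=\pi^2\lambda^2>0$, then some sequence of translates of $\HH$
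converges locally to a periodic mirror system.
\end{conj}

\section{Complex analytic tools}\label{tools}

We first find windows in which $\HH$ looks homogeneous. A measure on
hyperplanes will be regarded as a measure on the pairs
$(u,p)\in S^{d-1}\times\R$, the mass of each hyperplane being shared equally by
$(u,p)$ and $(-u,-p)$. For such a measure $\nu$, let $\nu^{y,T}$ be $1/T$ times
its image under $H\mapsto(H-y)/T$. Convergence of measures is tested on
continuous functions of compact support. Integrals over affine subspaces are
taken with respect to Lebesgue measure of the appropriate dimension.

\begin{lemma}\label{window}
Let $\nu_\HH$ be the counting measure of $\HH$. There are points $y_k$, numbers
$T_k\to\infty$ and a finite measure $\mu$ on $S^{d-1}$ such that
$\nu_k=\nu_\HH^{y_k,T_k}$ converges to $\mu\otimes dp$. The seminorm
\begin{equation}\label{hdef}
h(\xi)=\pi\int|\ip u\xi|\,d\mu(u)
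\end{equation}
satisfies $h(\xi)\leq\pi\lambda|\xi|$.
\end{lemma}

\begin{proof}
We zoom out, and then zoom in at a typical point, as one does for tangent
measures. By \eqref{count}, $\nu_\HH^{0,T}$ converges to a measure $\nu$ along
some sequence $T\to\infty$, and the hyperplanes meeting any open ball of radius
$r$ have $\nu$-measure at most $Br$. For $g\in C(S^{d-1})$, the functional
\[
w\mapsto\int g(u_H)\Bigl(\int_Hw\Bigr)d\nu(H),\qquad w\in C_c(\R^d),
\]
is therefore a measure whose variation on balls of radius $r$ is $O(r^d)$. So
it has a bounded density. Let $y$ be a common Lebesgue point of these densities
for a countable dense set of functions $g$, and let $\nu'$ be a limit of
$\nu^{y,r}$ along some sequence $r\to0$. For $\nu'$, each of the above
functionals is a multiple of $\int w$. The multiple is a positive linear
functional of $g$, and we write it as $\int g\,d\mu$. By approximation with
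sums of products,
\[
\int\!\!\int_H\Phi(u_H,x)\,dx\,d\nu'(H)=\int\!\!\int_{\R^d}\Phi(u,x)\,dx\,d\mu(u)
\]
for all $\Phi\in C_c(S^{d-1}\times\R^d)$. Take
$\Phi(u,x)=\Phi_0(u,\ip ux)\,\chi(|x-\ip uxu|)$, where $\chi(|\cdot|)$ has
integral 1 over $\R^{d-1}$. This shows that $\nu'=\mu\otimes dp$. Each
$\nu^{y,r}$ is a limit of measures $\nu_\HH^{Ty,Tr}$, so a diagonal choice gives
$y_k$ and $T_k$.

The hyperplanes strictly separating $0$ from $\xi$ form an open set. Its
$\nu'$-measure is $h(\xi)/\pi$, and its $\nu_k$-measure is at most
$\lambda|\xi|+o(1)$.
\end{proof}

We shall use the convergence in the following form. Suppose that
$|\Phi_k(u,p)|\leq C/(1+p^2)$, and that outside a closed null set of
$\mu\otimes dp$ the functions $\Phi_k$ converge locally uniformly to a
continuous function $\Phi$. Then
\begin{equation}\label{conv}
\int\Phi_k\,d\nu_k\to\int\!\!\int\Phi\,dp\,d\mu .
\end{equation}
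Indeed, by \eqref{count} the range $|p|>R$ contributes $O(1/R)$, uniformly in
$k$, and in the remaining range the null set has closed neighbourhoods of
arbitrarily small measure.

Put $c=c_k=1/T_k$ and $\HH_k=(\HH-y_k)/T_k$. In the rest of this section and in
the next one, $H$ runs through $\HH_k$. Define
\begin{equation}\label{Gk}
G_k(z)=v_k-c\sum_{H\in\HH_k}u_H
\left(\frac1{\ell_H(z)}+\frac{p_H}{1+p_H^2}\right),
\end{equation}
where $v_k\in\R^d$ is any sequence tending to 0. (It may be taken to be 0 until
Section~\ref{extremal}.) For bounded $z$ and large $|p_H|$ the terms are
$O(p_H^{-2})$, so the series converges. For $\xi\in\R^d$ let
\[
E_k(\xi,z)=\exp\bigl(i\ip\xi{G_k(z)}\bigr),
\]
where the terms with $\ip{u_H}\xi=0$ are omitted from the exponent. For
$\xi\neq0$ we always write $\omega=\xi/|\xi|$. If $x$ is real, $\tau>0$ and
$\beta=\ip{u_H}\omega\neq0$, then
\[
\Im\,\frac{-\ip{u_H}\xi}{\ell_H(x+i\tau\omega)}
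=\frac{\tau|\xi|\beta^2}{\ell_H(x)^2+\tau^2\beta^2}>0 .
\]
Hence $\zeta\mapsto E_k(\xi,x+\zeta\omega)$ is analytic and bounded by 1 in the
upper half-plane. It is continuous up to the real axis, apart from a discrete
set. These properties persist if one of the terms $1/\ell_H$ is removed from
\eqref{Gk}.

Let $W(z)=e^{-\pi\ip zz}$. The next lemma identifies the limiting
characteristic function of the field, both on $\R^d$ and on its affine
subspaces.

\begin{lemma}\label{cauchy}
Let $\xi_k\to\xi\neq0$ in $\R^d$.
\begin{itemize}
\item[(i)] If $x_k\to x$ in $\R^d$, then
$\ip{\xi_k}{G_k(x_k+i\omega_k)}\to ih(\xi)$.
\item[(ii)] If $L_k\to L$ are affine subspaces of the same dimension, and
$\xi_k$ is parallel to $L_k$, then
\[
\int_{L_k}W(x)E_k(\xi_k,x)\,dx\to e^{-h(\xi)}\int_LW(x)\,dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apart from $\ip{\xi_k}{v_k}$, the quantity in (i) is the $\nu_k$-integral of
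\[
-|\xi_k|\,\ip u{\omega_k}\left(\frac1{\ip u{x_k}-p+i\ip u{\omega_k}}
+\frac p{1+p^2}\right).
\]
These functions are uniformly $O(1/(1+p^2))$. They converge locally uniformly
off the null set where $\ip u\omega=0$ and $p=\ip ux$. For real $t$ and
$\beta\neq0$,
\[
\int_\R\left(\frac1{t-p+i\beta}+\frac p{1+p^2}\right)dp=-i\pi\sgn\beta ,
\]
so (i) follows from \eqref{conv}.

Apply Cauchy's theorem on each line in $L_k$ of direction $\omega_k$. The
integral in (ii) becomes
\[
\int_{L_k}W(x+i\omega_k)\,E_k(\xi_k,x+i\omega_k)\,dx .
\]
Parametrise $L_k$ by $L$, using isometries that tend to the identity. By (i)
and dominated convergence, the limit is $e^{-h(\xi)}\int_LW(x+i\omega)\,dx$.
Shifting the contour back completes the proof.
\end{proof}

Fix $\eps>0$. To single out the points where the field is small, we use
\[
\psi(\xi)=e^{-\eps|\xi|^2},\qquad
\varphi(y)=\int_{\R^d}\psi(\xi)e^{i\ip\xi y}\,d\xi
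=(\pi/\eps)^{d/2}e^{-|y|^2/4\eps}.
\]
For a unit vector $u$, let
\begin{equation}\label{marginal}
\varphi^u(y)=\int_\R\varphi(y+su)\,ds
=2\pi\int_{u^\perp}\psi(\xi)e^{i\ip\xi y}\,d\xi .
\end{equation}
We write $\Pi_\gamma(t)=\gamma/(\pi(t^2+\gamma^2))$ for the Poisson kernel.
Splitting the range of integration at $|t-p|=(1+|p|)/2$ shows that
\begin{equation}\label{poisson}
\int_\R e^{-\pi t^2}\,\Pi_\gamma(t-p)\,dt\leq\frac C{1+p^2}
\qquad(0<\gamma\leq2),
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{single}
Fix $a>0$ and put $\eta=ac_k$. There are numbers $\rho_k\to0$ such that, for all
large $k$ and every $H\in\HH_k$,
\[
\int_{\R^d}W\,\varphi(G_k)\,\frac{c_k}{\ell_H^2+\eta^2}\leq
\int_{\R^d}W\,\varphi^{u_H}(G_k)\,\Pi_\eta(\ell_H)+\frac{\rho_k}{1+p_H^2}\,.
\]
\end{lemma}

\begin{proof}
We drop the index $H$, assume that $\eta\leq1$, and write $G_k=G'-cu/\ell$. The
plan is to replace $-c/\ell$ by an independent Cauchy variable. Accordingly,
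let
\[
\tilde\varphi(y)=\int_\R\varphi(y+su)\,\Pi_{1/a}(s)\,ds
=\int_{\R^d}\psi(\xi)\,e^{-|\ip u\xi|/a}e^{i\ip\xi y}\,d\xi .
\]
Since $\varphi\geq0$ and $\Pi_{1/a}\leq a/\pi$, we have
$\tilde\varphi\leq(a/\pi)\varphi^u$. Also $\varphi^u(G')=\varphi^u(G_k)$. Thus
\[
\tilde\varphi(G')\,\frac c{\ell^2+\eta^2}\leq\varphi^u(G_k)\,\Pi_\eta(\ell),
\]
and it remains to estimate
\begin{equation}\label{error}
\int W\bigl(\varphi(G_k)-\tilde\varphi(G')\bigr)\frac c{\ell^2+\eta^2}
=\int\psi(\xi)I(\xi)\,d\xi .
\end{equation}
Here, with $b=\ip u\xi$,
\[
I(\xi)=\int W(x)\,e^{i\ip\xi{G'(x)}}K(\ell(x))\,dx,\qquad
K(w)=c\,\frac{e^{-icb/w}-e^{-|b|/a}}{w^2+\eta^2}\,.
\]

We may ignore the $\xi$ with $b=0$. Changing the signs of $u$ and $\ell$ does
not affect $I(\xi)$, so suppose that $b>0$. In the upper half-plane, the
function $e^{-icb/w}-e^{-b/a}$ is analytic and bounded by 2, and it vanishes at
$w=i\eta$. By the Schwarz lemma its modulus is at most
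$2|w-i\eta|/|w+i\eta|$. Hence $K$ is analytic there, and
\[
|K(w)|\leq\frac{2c}{|w+i\eta|^2}\,.
\]
So we may replace $x$ by $x+i\omega$ in $I(\xi)$. We have
$|W(x+i\omega)|=e^\pi W(x)$, and the exponential factor has modulus at most 1.
With $\gamma=|\ip u\omega|+\eta$, it follows from \eqref{poisson} that
\[
|I(\xi)|\leq e^\pi\int W\,\frac{2c}{\ell^2+\gamma^2}\leq
\frac{C'c}{\gamma\,(1+p^2)}\,.
\]
Therefore \eqref{error} is at most $\rho_k/(1+p^2)$, where
\[
\rho_k=C'\int\psi(\xi)\,\frac{c_k}{|\ip u\omega|+ac_k}\,d\xi .
\]
By rotational symmetry, $\rho_k$ does not depend on $u$. The integrand is at
most $\psi/a$ and tends to 0 almost everywhere, so $\rho_k\to0$.
\end{proof}

\section{The inequality - Cauchy distributions}\label{ineq}

\begin{proof}[Proof of inequality \eqref{main}]
For $a>0$ consider the truncated potential
\[
U^a(x)=\sum_{H\in\HH}\frac1{\dist(x,H)^2+a^2}\,.
\]
In the $k$th window it takes the form
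\[
U^a_k(x):=U^a(y_k+T_kx)=\sum_{H\in\HH_k}\frac{c_k^2}{\ell_H(x)^2+\eta^2}\,,
\qquad\eta=ac_k .
\]
We average $U_k^a$ against the positive weight $W\varphi(G_k)$. Put
$F=\psi e^{-h}$. By Lemma~\ref{cauchy}(ii) with $L=\R^d$, and dominated
convergence in $\xi$, the total weight satisfies
\begin{equation}\label{mass}
\lim_{k\to\infty}\int W\varphi(G_k)=\int F .
\end{equation}

Next, let
\[
A_k(u,t)=2\pi\int_{u^\perp}\psi(\xi)\int_{\ip ux=t}W(x)E_k(\xi,x)\,dx\,d\xi .
\]
By \eqref{marginal}, for almost every $t$ this is the integral of
$W\varphi^u(G_k)$ over the hyperplane $\ip ux=t$. Multiplying the inequality of
Lemma~\ref{single} by $c_k$ and summing over $H$, we obtain
\begin{equation}\label{summed}
\int W\varphi(G_k)\,U_k^a\leq
\int\!\!\int_\R A_k(u,t)\,\Pi_\eta(t-p)\,dt\,d\nu_k(u,p)+O(\rho_k).
\end{equation}
Clearly $|A_k(u,t)|\leq C_\eps e^{-\pi t^2}$. If $(u_k,t_k)\to(u,t)$, then
\[
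A_k(u_k,t_k)\to A(u,t):=2\pi e^{-\pi t^2}\int_{u^\perp}F .
\]
For $d=1$ this is trivial. For $d\geq2$ it follows from
Lemma~\ref{cauchy}(ii) and dominated convergence, after mapping $u^\perp$ onto
$u_k^\perp$ by rotations that tend to the identity. Hence $A_k\to A$ uniformly.
Since $\eta\to0$, the inner integrals in \eqref{summed} converge uniformly to
$A(u,p)$, and they are $O(1/(1+p^2))$ by \eqref{poisson}. So \eqref{conv} gives
\begin{equation}\label{sections}
\limsup_{k\to\infty}\int W\varphi(G_k)\,U_k^a\leq
2\pi\int\Bigl(\int_{u^\perp}F\Bigr)d\mu(u).
\end{equation}

The right side can be evaluated by parts. We have
\[
2\int_{u^\perp}F=-\int_{\R^d}\sgn\ip u\xi\,\ip u{\nabla F(\xi)}\,d\xi ,
\]
and, almost everywhere,
\[
\nabla h(\xi)=\pi\int u\sgn\ip u\xi\,d\mu(u),\qquad
\nabla F=-(\nabla h+2\eps\xi)F,\qquad\ip\xi{\nabla h}=h .
\]
Thus the right side of \eqref{sections} equals
\[
-\int\ip{\nabla h}{\nabla F}=\int\bigl(|\nabla h|^2+2\eps h\bigr)F .
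\]
Moreover, $\int hF\leq-\int\ip\xi{\nabla F}=d\int F$. Consequently,
\begin{equation}\label{average}
\limsup_{k\to\infty}\int W\varphi(G_k)\,U_k^a\leq
\int\bigl(|\nabla h|^2+2d\eps\bigr)F .
\end{equation}

By Lemma~\ref{window}, $|\nabla h|\leq\pi\lambda$. Comparing \eqref{average}
with \eqref{mass} and letting $\eps\to0$, we find that
$\inf U^a\leq\pi^2\lambda^2$ for every $a>0$.

Finally, let $m>\pi^2\lambda^2$ and $a^2m<1$, and choose $x$ with
$U^a(x)\leq m$. Every $H\in\HH$ satisfies $\dist(x,H)^2+a^2\geq1/m$, and so
\[
\dist(x,H)^2\geq(1-a^2m)\bigl(\dist(x,H)^2+a^2\bigr).
\]
Hence $U(x)\leq m/(1-a^2m)$. Letting $a\to0$ and then $m\to\pi^2\lambda^2$
proves \eqref{main}.
\end{proof}

\section{The extremal cases - Symmetric functions}\label{extremal}

Let $\HH$ be periodic with respect to $\Gamma$. We return to the notation
\eqref{grid}--\eqref{infinity}. Everything depends only on the projection of
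$x$ to the span of the $a_j$, in which they generate a lattice. So we may
assume that they span $\R^d$. Then $h$ is a norm, and the cells into which
$\HH$ divides $\R^d$ are bounded. Let $C_1,\dots,C_r$ represent the cells
modulo $\Gamma$. On each cell, $-\log|P|$ has positive definite Hessian and
tends to infinity at the boundary. Its gradient $G$ therefore has a real
analytic inverse $X_s:\R^d\to C_s$.

\begin{lemma}\label{poly}
For every integer $m\geq1$, the function $\sum_{s=1}^rU(X_s(y))^m$ is a
polynomial in $y$ of degree at most $2m$.
\end{lemma}

\begin{proof}
Let $Y$ be the subset of $\C^d/\Gamma\cong(\C\setminus\{0\})^d$ on which no
$\sin\theta_j$ vanishes. It is an irreducible algebraic variety, and $G$ and
$U$ are regular on it. We claim that
\begin{equation}\label{proper}
\max_j|\cot\theta_j|\leq C(1+|G|)\qquad\text{on }Y.
\end{equation}
If not, there is a sequence of points along which
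$R=\max_j|\cot\theta_j|\to\infty$, $G/R\to0$, and each $R^{-1}\cot\theta_j$ has
a limit $w_j$. The set $J=\{j:w_j\neq0\}$ is non-empty, and
\begin{equation}\label{relation}
\sum_{j\in J}w_ja_j=0 .
\end{equation}
For $j\in J$ we have $\theta_j\equiv\delta_j\pmod\pi$, where
$R\delta_j\to1/w_j$. Suppose that $\sum_Jq_ja_j=0$ with integers $q_j$. Then
$\sum_Jq_j\delta_j$ is constant modulo $\pi$ and tends to 0. So it is
eventually 0, whence $\sum_Jq_j/w_j=0$. As the $a_j$ lie in a lattice, the
integer relations among them span all linear relations. Hence there is
$z\in\C^d$ with $\ip{a_j}z=1/w_j$ for all $j\in J$. Pairing \eqref{relation}
with $z$ gives $|J|=0$, a contradiction. This proves \eqref{proper}, and with
it the bound $|U|\leq C'(1+|G|)^2$ on $Y$.

If $x+i\xi\in Y$ and $\xi\neq0$, then $\Im\ip\xi{G(x+i\xi)}>0$. Thus the fibre
of $G:Y\to\C^d$ over a real point $y$ consists exactly of
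$X_1(y),\dots,X_r(y)$. In particular, $G$ is dominant. A dominant regular map
between irreducible complex varieties of the same dimension is a finite
unramified covering over some non-empty Zariski open set $\Omega$; see
\cite[Chapter II]{Sh}. The sum of $U^m$ over the fibre is therefore holomorphic
on $\Omega$, and it is $O((1+|y|)^{2m})$. By Riemann's extension theorem and
Liouville's theorem, it is a polynomial of degree at most $2m$. Since
$\Omega\cap\R^d$ is dense in $\R^d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the equality statement]
In view of Proposition~\ref{mirror}, we have to show that $\HH$ is a mirror
system whenever $V=U-\pi^2\lambda^2$ is non-negative on $\R^d$.

In Lemma~\ref{window} we may take $y_k=0$ and $T_k=k$. Each grid then
contributes the mass $|a_j|/2$ to $\mu$ at each of the points $\pm a_j/|a_j|$,
so the two definitions of $h$ agree. The function $G(kz)$ has the same
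derivative as \eqref{Gk}. It is therefore of the form \eqref{Gk} with some real
vector $v_k$. To see that $v_k\to0$, compare \eqref{infinity} with
Lemma~\ref{cauchy}(i), applied to the series without $v_k$, at $x=0$ and for
$d$ independent generic vectors $\xi$.

So \eqref{mass} and \eqref{average} hold with $G_k(x)=G(kx)$, and their left
sides become mean values over the torus $\R^d/\Gamma$. Let $dx$ denote its
normalised measure. Letting $a\to0$, we get by monotone convergence
\[
\int_{\R^d/\Gamma}V\varphi(G)\,dx
+\int\bigl(\pi^2\lambda^2-|\nabla h|^2\bigr)\psi e^{-h}
\leq2d\eps\int e^{-h}.
\]
Both integrands on the left are non-negative. As $\eps\to0$, the function
$\psi$ increases to 1, and $(2\pi)^{-d}\varphi$ is an approximate identity.
Substituting $x=X_s(y)$ on each cell, we conclude that
\begin{equation}\label{necessary}
V(X_s(0))=0\quad(s=1,\dots,r),\qquad
|\nabla h|=\pi\lambda\quad\text{almost everywhere.}
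\end{equation}

Since $V\geq0$, we have $V(X_s(y))=Q_s(y)+O(|y|^3)$ with quadratic forms $Q_s$.
By Lemma~\ref{poly} and Newton's identities, the $m$th elementary symmetric
function of the numbers $V(X_s(y))$ is a polynomial of degree at most $2m$. It
vanishes to order $2m$ at the origin, so it is homogeneous of degree $2m$.
Hence the multiset of the numbers $t^{-2}V(X_s(ty))$ does not depend on
$t\neq0$. Letting $t\to0$ shows that
\[
\prod_{s=1}^r\bigl(V(X_1(y))-Q_s(y)\bigr)=0\qquad(y\in\R^d).
\]
One of these analytic factors vanishes identically. Thus there is a real
quadratic form $Q$ such that
\begin{equation}\label{form}
U=\pi^2\lambda^2+Q(G)
\end{equation}
on $C_1$, and hence on all of $Y$.

We now show that the form $D(y)=|y|^2-Q(y)$ is zero. We also write $D$ for the
associated bilinear form. By \eqref{form} and \eqref{infinity},
$Q(\nabla h)=\pi^2\lambda^2$. So, by \eqref{necessary}, $D$ vanishes at every
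value of $\nabla h$.

Let $H\in\HH$ have normal $u$ and multiplicity $\kappa$. Comparing the double
poles along $H$ in \eqref{form} gives $Q(u)=1/\kappa$, so
$D(u)=1-1/\kappa\geq0$. On the two sides of a generic point $\xi\in u^\perp$,
the gradient of $h$ takes the values $w(\xi)\pm\gamma u$, where $\gamma>0$ and
\[
w(\xi)=\pi\sum_{j}a_j\sgn\ip{a_j}\xi .
\]
These two values have the same length, and $D$ vanishes at both. Therefore
$\ip{w(\xi)}u=0$ and $D(w(\xi),u)=0$. The vectors $w(\xi)$ are thus the
gradients of the norm $h|_{u^\perp}$, and so they span $u^\perp$. It follows
that $u$ is an eigenvector of $D$, with eigenvalue $1-1/\kappa$. The normals
span $\R^d$, so $D$ is positive semidefinite. As it vanishes at the values of
$\nabla h$, which also span $\R^d$, it is zero.

In particular, every $\kappa$ equals 1, and \eqref{form} is the identity
\eqref{key}. By \eqref{laplace},
\[
\Delta P=-\pi^2\lambda^2P .
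\]
Let $\sigma$ be the reflection in a member $H$ of $\HH$. The analytic function
$P+P\circ\sigma$ solves the same equation, and it vanishes on $H$ together with
its normal derivative. The equation then forces all its normal derivatives on
$H$ to vanish, so $P\circ\sigma=-P$. The zero set of $P$ is thus invariant
under $\sigma$, and $\HH$ is a mirror system.
\end{proof}

\end{document}
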